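\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\MB}{\textsc{Max Bisection}}
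\newcommand{\MC}{\textsc{Max Cut}}

\title{Approximating Max Bisection\\ Without SDP Hierarchies or Computer Assistance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\MB{} asks for a partition of the vertices of a graph into two equal halves that cuts as many edges as possible. Raghavendra and Tan gave an algorithm that, up to an arbitrarily small error $\delta$, achieves ratio $0.85$ and finds a bisection of value $1-O(\sqrt\eps)$ whenever one of value $1-\eps$ exists. Their proof uses the Lasserre hierarchy, information theory and a computer calculation. We give a short, self-contained proof of both guarantees that uses none of these. It has two parts:
\begin{itemize}
\item We find a globally uncorrelated solution by branching on the basic SDP with a quadratic penalty. Termination follows from the parallelogram law, and the running time is $2^{\poly(1/\delta)}\poly(n)$.
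\item We analyze the Raghavendra--Tan rounding by hand. Both guarantees come from one derivative formula, and the constant $0.85$ comes down to an elementary inequality for the arctangent.
\end{itemize}
\end{abstract}

\section{Introduction}

Semidefinite programming (SDP) is the main tool for approximating constraint satisfaction problems. Its usual analysis examines one constraint at a time, so it says little about requirements that involve all the variables at once. The standard example is \MB{}, which is \MC{} with the requirement that the two sides have equal size.

For \MC{}, hyperplane rounding achieves ratio $0.878$ \cite{GW95}, and doing better is Unique-Games hard \cite{KKMO07}. A random hyperplane may, however, produce a very unbalanced cut. A sequence of algorithms that repair the balance afterwards reached ratios between $0.65$ and $0.703$ for \MB{} \cite{FJ97,Ye01,HZ02,FL06}. On instances of value $1-\eps$, Guruswami et al.\ \cite{GMRSZ11} obtained value $1-O(\eps^{1/3}\log(1/\eps))$.

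\paragraph{SDP Hierarchies.}
Raghavendra and Tan \cite{RT12} improved these bounds to $0.85$ and $1-O(\sqrt\eps)$. They first condition a solution of the Lasserre hierarchy until the average mutual information between two vertices is small; related methods appeared in \cite{BRS11,GS11}. They then apply a Gaussian threshold rounding that preserves the bias of each vertex. The ratio $0.85$ is established by computer. The square-root bound has a separate and fairly long proof, by comparison with hyperplane rounding.

Later work kept this two-phase plan. Austrin, Benabbas and Georgiou \cite{ABG16} strengthened the conditioning step and changed the thresholds, reaching $0.8776$ by a computer-assisted analysis over a three-dimensional polytope. They also obtained $0.8736$ by scaling all biases by a constant $c\approx0.86$, with a proof that \cite{BHPZ25} describes as analytical. That variant still needs the hierarchy. Its rounding also does not give the square-root bound, since an edge of SDP value $1$ may be cut with probability only $(1+c^2)/2$. Abbasi-Zadeh et al.\ \cite{ABGNSS20} round solutions of the hierarchy by Brownian motion, obtaining $0.843$ and, for a slowed-down process analyzed numerically, $0.858$. Brakensiek et al.\ \cite{BHPZ25} showed that low correlation alone cannot yield the \MC{} ratio.

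\subsection{Our Results}

We give a simpler proof of the main theorem of Raghavendra and Tan \cite[Theorem~1.1]{RT12}, in the following form.

\begin{theorem}\label{thm:main}
For every $\delta\in(0,1)$ there is a randomized algorithm for \MB{} with running time $2^{\poly(1/\delta)}\poly(n)\le n^{\poly(1/\delta)}$. With probability at least $1-2^{-n}$, the bisection it returns has both of the following properties.
\begin{itemize}
\item Its value is at least $0.85-\delta$ times the optimum.
\item If the optimum is at least $1-\eps$, its value is at least $1-2\sqrt\eps-\delta$.
\end{itemize}
\end{theorem}

The two-phase plan and the rounding scheme are those of \cite{RT12}. Our contributions are the replacement for the hierarchy (Theorem~\ref{thm:uncorrelated}) and the analysis of the rounding (Lemma~\ref{lem:edge}). Numerically, the ratio of this rounding is about $0.858$ \cite{AS19}; we know of no earlier proof by hand that it is at least $0.85$. Beyond calculus, we use only standard facts about a pair of Gaussian variables and the polynomial-time solvability of convex programs.

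The running time is a by-product. Guruswami and Sinop \cite{GS12} obtained similar speed-ups for several hierarchy-based algorithms by designing a special solver. We do not revisit the results of \cite{RT12} on \textsc{Max 2-Sat} or on dictatorship tests.

\section{Overview of Techniques}

\paragraph{Obtaining Uncorrelated SDP Solutions.}
An SDP solution prescribes means and covariances for the signs $x_i$ of the vertices. If the covariances are large on average, then some signed average $\E_j f_jx_j$ has large variance. In an optimal bisection this average is just a number. We guess the number approximately, and add a linear constraint saying that the average is concentrated near it. The optimal bisection stays feasible, while all points near the current solution are removed.

To turn this into progress, we make the objective strongly concave by subtracting a small multiple of the squared norm. Each guess then lowers the maximum by a fixed amount, so constantly many guesses suffice. This is in the spirit of the weak regularity method of Frieze and Kannan \cite{FK99}, which also combines a quadratic potential with guesses for a few linear forms. Oveis Gharan and Trevisan \cite{OT13} used weak regularity in place of hierarchies on graphs of low threshold rank. Here the linear forms are read off the SDP solution, and the graph is arbitrary.

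\paragraph{Rounding Uncorrelated SDP Solutions.}
The rounding preserves means and never increases the absolute value of a covariance. This immediately bounds the variance of the balance.

The probability of failing on an edge depends on two biases and one correlation. We fix the correlation and start with both biases zero, where the scheme is hyperplane rounding. Moving the biases apart increases the failure probability, and then shifting them in a common direction decreases it. We bound both effects by quadratics. The SDP cost of the edge has a quadratic lower bound of the same shape, and comparing the two leaves an inequality in one variable.

\section{Preliminaries}

\paragraph{Max Bisection.}
The input is a loopless graph on $V=\{1,\dots,n\}$, with $n$ even and nonnegative edge weights summing to $1$. We write $\E_{ij\in E}$ for the weighted average over edges, and $\E_i$, $\E_{i,j}$ for averages over independent uniform vertices. A cut $x\in\{\pm1\}^n$ has value $\val(x)=\E_{ij\in E}(1-x_ix_j)/2$, and is a \emph{bisection} if $\E_ix_i=0$. Let $\opt$ be the largest value of a bisection. A uniformly random bisection shows that $\opt\ge1/2$.

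\paragraph{The Basic SDP.}
An \emph{SDP solution} is a pair $p=(\mu,X)$ of the form $\mu_i=\ip{v_0,v_i}$, $X_{ij}=\ip{v_i,v_j}$, where $v_0,\dots,v_n$ are unit vectors and
\begin{equation}\label{eq:sdp}
\E_i\mu_i=0,\qquad |\mu_i+\mu_j|\le1+X_{ij},\qquad |\mu_i-\mu_j|\le1-X_{ij}\qquad(i,j\in V).
\end{equation}
Its value is $\val(p)=\E_{ij\in E}(1-X_{ij})/2$. The solutions form a compact convex set $K_0$. We identify a bisection $x$ with the solution $v_i=x_iv_0$, which has the same value. We write $w_i=v_i-\mu_iv_0$ for the part of $v_i$ orthogonal to $v_0$. On pairs $(\mu,X)$ we use the Euclidean norm given by
\[
\|p\|^2=\E_i\mu_i^2+\E_{i,j}X_{ij}^2,
\]
so that $\|p\|^2\le2$ on $K_0$.

\paragraph{Gaussian Notions.}
Let $\varphi$ be the standard Gaussian density and let $\Psi(t)=2\int_0^t\varphi$. Thus $\Psi(t)=\E\sgn(t-\xi)$ for a standard Gaussian $\xi$. The function $\Psi:\mathbb R\to(-1,1)$ is odd and increasing, and it is concave on $[0,\infty)$.

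\begin{fact}[Gebelein \cite{Geb41}]\label{fact:geb}
If $\xi,\xi'$ are jointly Gaussian, standard, and have correlation $r$, then for all bounded measurable $f,g$,
\[
|\Cov(f(\xi),g(\xi'))|\le|r|\sqrt{\Var f(\xi)\,\Var g(\xi')}.
\]
\end{fact}
\begin{proof}
Let $a_k,b_k$ be the coefficients of $f,g$ in the orthonormal Hermite basis. The covariance is $\sum_{k\ge1}r^ka_kb_k$. Apply Cauchy--Schwarz.
\end{proof}

\section{Globally Uncorrelated SDP Solutions}

\begin{definition}
An SDP solution is \emph{$\eta$-uncorrelated} if $\E_{i,j}|\ip{w_i,w_j}|\le\eta$.
\end{definition}

Fix $\eta$ such that $1/\eta$ is a positive integer, and let
\[
F(p)=\val(p)-\eta\|p\|^2.
\]
We run the following recursive procedure on $K=K_0$.

\begin{algorithm}\label{alg:branch}
\textbf{Input:} a compact convex set $K\subseteq K_0$.
\begin{enumerate}
\item If $K$ is empty, return. Otherwise find $p\in K$ maximizing $F$.
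\item If $p$ is $\eta$-uncorrelated, record it and return.
\item Otherwise choose $i$ with $\E_j|\ip{w_i,w_j}|>\eta$, and let $f_j\in\{\pm1\}$ be the sign of $\ip{w_i,w_j}$, with zero counted as positive. For each $a\in\{-1,-1+\eta,\dots,1\}$ define an affine function of $p'=(\mu',X')$ by
\[
q_a(p')=\big\|\E_jf_jv'_j-av'_0\big\|^2=\E_{j,k}f_jf_kX'_{jk}-2a\,\E_jf_j\mu'_j+a^2,
\]
and recurse on $K^a=\{p'\in K: q_a(p')\le\eta^2/2\}$.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:progress}
In Step 3, every bisection in $K$ lies in some $K^a$. Moreover, $F(p')\le F(p)-\eta^5/40$ for every $a$ and every $p'\in K^a$.
\end{lemma}
\begin{proof}
A bisection $x$ has $q_a(x)=(\E_jf_jx_j-a)^2$, which is at most $\eta^2/4$ for the nearest grid point $a$. This proves the first claim.

For any $a$, projecting orthogonally to $v_0$ and using $\|w_i\|\le1$ gives
\[
q_a(p)\ge\|\E_jf_jw_j\|^2\ge\ip{w_i,\E_jf_jw_j}^2>\eta^2.
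\]
So for $p'\in K^a$, Cauchy--Schwarz yields $\eta^2/2\le q_a(p)-q_a(p')\le\sqrt5\,\|p-p'\|$. The midpoint of $p$ and $p'$ lies in $K$, so by the parallelogram law
\[
F(p)\ge F\Big(\frac{p+p'}2\Big)=\frac{F(p)+F(p')}2+\frac\eta4\|p-p'\|^2\ge\frac{F(p)+F(p')}2+\frac{\eta^5}{80}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:uncorrelated}
An $\eta$-uncorrelated SDP solution of value at least $\opt-2\eta$ can be found in time $2^{\poly(1/\eta)}\poly(n)$.
\end{theorem}
\begin{proof}
Run Algorithm~\ref{alg:branch} and take the recorded solution of largest value. Since $-2\le F\le1$ on $K_0$, Lemma~\ref{lem:progress} bounds the recursion depth by $120/\eta^5$. Each call solves one convex program and makes at most $2/\eta+1$ recursive calls, which gives the running time.

By the same lemma, an optimal bisection $x^*$ stays feasible along some path from the root to a leaf. That leaf is nonempty, so it records a solution $p$, and $\val(p)\ge F(p)\ge F(x^*)=\opt-2\eta$.
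\end{proof}

\begin{remark}
As usual, we describe the algorithms in exact real arithmetic, but Step~1 does not need an exact optimum. Follow the path that always takes the grid point nearest to $\E_jf_jx_j^*$. Since $q_a\le4$ on $K_0$, every set on this path contains $(1-\gamma)x^*+\gamma K_0$ for $\gamma=\eta^2/16$. Within its affine hull, $K_0$ contains a ball of radius $1/\poly(n)$ around $(0,\mathrm{Id})$. Hence on this path the ellipsoid method \cite{GLS93} finds, in polynomial time, a feasible point within $\eta^5/200$ of the maximum. Each step then still lowers $F$ by $3\eta^5/200$. So we may stop at depth $200/\eta^5$ and abandon calls in which no feasible point is found. The extra loss of $\eta^5/200$ in value fits within the slack of Section~\ref{sec:wrap}.
\end{remark}

\section{Rounding Scheme for Max Bisection}

\subsection{Rounding Scheme}

We use the bias-preserving rounding of \cite{RT12}, followed by random rebalancing as in \cite{ABG16}.

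\begin{algorithm}\label{alg:round}
\textbf{Input:} an SDP solution with vectors $v_0,\dots,v_n$.
\begin{enumerate}
\item Sample a standard Gaussian vector $g$. For a unit vector $v=\mu v_0+w$ with $w\perp v_0$, let $\sigma=\|w\|=\sqrt{1-\mu^2}$ and define
\[
y(v)=\sgn\big(\Psi^{-1}(\mu)-\ip{g,w}/\sigma\big),
\]
or $y(v)=\mu$ if $\sigma=0$. Form the cut $y_i=y(v_i)$.
\item Let $b=|\E_iy_i|$. Move a uniformly random set of $bn/2$ vertices from the larger side to the smaller side, and output the resulting bisection.
\end{enumerate}
\end{algorithm}

\begin{proposition}\label{prop:moments}
For unit vectors $v=\mu v_0+w$ and $v'=\mu'v_0+w'$ as above, we have $y(-v)=-y(v)$ almost surely, $\E\,y(v)=\mu$, and $|\Cov(y(v),y(v'))|\le|\ip{w,w'}|$.
\end{proposition}
\begin{proof}
The first two claims follow from the definition, and the second gives $\Var y(v)=\sigma^2$. The third is trivial if $\sigma\sigma'=0$. Otherwise it is Fact~\ref{fact:geb} with $r=\ip{w,w'}/(\sigma\sigma')$.
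\end{proof}

\subsection{Analysis of the Cut Value}

Both guarantees rest on the following estimate for a single pair of vectors, which we prove in Appendix~\ref{app:cut}. From now on $\alpha=0.85$.

\begin{lemma}\label{lem:edge}
Let $v,v'$ be unit vectors with biases $\mu=\ip{v_0,v}$ and $\mu'=\ip{v_0,v'}$, and let $d=(1-\ip{v,v'})/2$. If $|\mu-\mu'|\le2d$, then
\[
\Pr\big(y(v)\ne y(v')\big)\le\min\big\{1-\alpha+\alpha d,\ 2\sqrt d\,\big\}.
\]
\end{lemma}

An edge $ij$ is uncut exactly when $y(v_i)\ne y(-v_j)$. By \eqref{eq:sdp}, the lemma applies to $v_i$ and $-v_j$, with $d=(1+X_{ij})/2$. The average of $d$ over the edges is $1-\val(p)$. Since the square root is concave,
\begin{equation}\label{eq:value}
\E\val(y)\ge\max\big\{\alpha\val(p),\ 1-2\sqrt{1-\val(p)}\,\big\}.
\end{equation}

\subsection{Analysis of the Balance}

\begin{lemma}\label{lem:balance}
On an $\eta$-uncorrelated solution, Step 2 of Algorithm~\ref{alg:round} lowers the expected value of the cut by at most $\sqrt\eta$.
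\end{lemma}
\begin{proof}
The random variable $\E_iy_i$ has mean $\E_i\mu_i=0$, so Proposition~\ref{prop:moments} gives $\E\,b^2=\E_{i,j}\Cov(y_i,y_j)\le\eta$. A cut edge has exactly one endpoint on the larger side, and this endpoint moves with probability $b/(1+b)\le b$. The expected loss is therefore at most $\E\,b\le\sqrt\eta$.
\end{proof}

\subsection{Wrapping Up}\label{sec:wrap}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $1/\eta=\lceil100/\delta^2\rceil$, and apply Algorithm~\ref{alg:round} to the solution from Theorem~\ref{thm:uncorrelated}. By \eqref{eq:value} and Lemma~\ref{lem:balance}, the resulting bisection $x$ satisfies
\[
\E\val(x)\ge\max\big\{\alpha\opt,\ 1-2\sqrt{1-\opt}\,\big\}-4\sqrt\eta,
\]
where we used $\sqrt{1-\opt+2\eta}\le\sqrt{1-\opt}+\sqrt{2\eta}$ and $2\sqrt2+1<4$. By Markov's inequality for $1-\val(x)\in[0,1]$, the value falls more than $\sqrt\eta$ below its mean with probability at most $1/(1+\sqrt\eta)$. For the best of $\lceil n/\sqrt\eta\rceil$ independent roundings, this probability is at most $2^{-n}$. The total loss is $5\sqrt\eta\le\delta/2\le\delta\opt$, and both guarantees follow.
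\end{proof}

\begin{remark}
The same proof gives the guarantee of \cite{RT12} for \textsc{Min Bisection}: if some bisection has value $\eps$, we find one of value at most $2\sqrt\eps+\delta$. Replace $\val$ by $1-\val$ in $F$, and apply Lemma~\ref{lem:edge} to $v_i$ and $v_j$. Rebalancing affects any given edge with probability at most $2b$.
\end{remark}

\begin{thebibliography}{ABGNSS20}
\small

\bibitem[ABGNSS20]{ABGNSS20}
S.~Abbasi-Zadeh, N.~Bansal, G.~Guruganesh, A.~Nikolov, R.~Schwartz, and M.~Singh, \emph{Sticky Brownian rounding and its applications to constraint satisfaction problems}, SODA 2020. arXiv:1812.07769.

\bibitem[ABG16]{ABG16}
P.~Austrin, S.~Benabbas, and K.~Georgiou, \emph{Better balance by being biased: a 0.8776-approximation for Max Bisection}, ACM Trans. Algorithms 13 (2016). arXiv:1205.0458.

\bibitem[AS19]{AS19}
P.~Austrin and A.~Stankovi\'c, \emph{Global cardinality constraints make approximating some Max-2-CSPs harder}, APPROX 2019. arXiv:1907.04165.

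\bibitem[BRS11]{BRS11}
B.~Barak, P.~Raghavendra, and D.~Steurer, \emph{Rounding semidefinite programming hierarchies via global correlation}, FOCS 2011. arXiv:1104.4680.

\bibitem[BHPZ25]{BHPZ25}
J.~Brakensiek, N.~Huang, A.~Potechin, and U.~Zwick, \emph{MAX BISECTION might be harder to approximate than MAX CUT}, 2025. arXiv:2512.04951.

\bibitem[FL06]{FL06}
U.~Feige and M.~Langberg, \emph{The RPR$^2$ rounding technique for semidefinite programs}, J. Algorithms 60 (2006), 1--23.

\bibitem[FJ97]{FJ97}
A.~Frieze and M.~Jerrum, \emph{Improved approximation algorithms for MAX $k$-CUT and MAX BISECTION}, Algorithmica 18 (1997), 67--81.

\bibitem[FK99]{FK99}
A.~Frieze and R.~Kannan, \emph{Quick approximation to matrices and applications}, Combinatorica 19 (1999), 175--220.

\bibitem[Geb41]{Geb41}
H.~Gebelein, \emph{Das statistische Problem der Korrelation als Variations- und Eigenwertproblem und sein Zusammenhang mit der Ausgleichsrechnung}, Z. Angew. Math. Mech. 21 (1941), 364--379.

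\bibitem[GW95]{GW95}
M.~X.~Goemans and D.~P.~Williamson, \emph{Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming}, J. ACM 42 (1995), 1115--1145.

\bibitem[GLS93]{GLS93}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver, \emph{Geometric Algorithms and Combinatorial Optimization}, 2nd ed., Springer, 1993.

\bibitem[GMRSZ11]{GMRSZ11}
V.~Guruswami, Y.~Makarychev, P.~Raghavendra, D.~Steurer, and Y.~Zhou, \emph{Finding almost-perfect graph bisections}, ICS 2011, 321--337.

\bibitem[GS11]{GS11}
V.~Guruswami and A.~K.~Sinop, \emph{Lasserre hierarchy, higher eigenvalues, and approximation schemes for quadratic integer programming with PSD objectives}, FOCS 2011. arXiv:1104.4746.

\bibitem[GS12]{GS12}
V.~Guruswami and A.~K.~Sinop, \emph{Faster SDP hierarchy solvers for local rounding algorithms}, FOCS 2012. arXiv:1207.4372.

\bibitem[HZ02]{HZ02}
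E.~Halperin and U.~Zwick, \emph{A unified framework for obtaining improved approximation algorithms for maximum graph bisection problems}, Random Struct. Algorithms 20 (2002), 382--402.

\bibitem[KKMO07]{KKMO07}
S.~Khot, G.~Kindler, E.~Mossel, and R.~O'Donnell, \emph{Optimal inapproximability results for MAX-CUT and other 2-variable CSPs?}, SIAM J. Comput. 37 (2007), 319--357.

\bibitem[OT13]{OT13}
S.~Oveis Gharan and L.~Trevisan, \emph{A new regularity lemma and faster approximation algorithms for low threshold rank graphs}, APPROX 2013.

\bibitem[RT12]{RT12}
P.~Raghavendra and N.~Tan, \emph{Approximating CSPs with global cardinality constraints using SDP hierarchies}, SODA 2012, 373--387. arXiv:1110.1064.

\bibitem[Wil46]{Wil46}
J.~D.~Williams, \emph{An approximation to the probability integral}, Ann. Math. Statist. 17 (1946), 363--365.

\bibitem[Ye01]{Ye01}
Y.~Ye, \emph{A .699-approximation algorithm for Max-Bisection}, Math. Program. 90 (2001), 101--111.

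\end{thebibliography}

\appendix

\section{Analysis of Cut Value}\label{app:cut}

We need two inequalities in one variable. The first comes from the classical comparison of a square with a disc; see \cite{Wil46} for a sharper lower bound.

\begin{lemma}\label{lem:disc}
For all real $t$, we have $e^{-t^2}\le1-\Psi(t)^2\le e^{-t^2/2}$.
\end{lemma}
\begin{proof}
The square $[-|t|,|t|]^2$ has Gaussian measure $\Psi(t)^2$ and lies between the centered discs of radii $|t|$ and $\sqrt2|t|$. The centered disc of radius $\rho$ has measure $1-e^{-\rho^2/2}$.
\end{proof}

\begin{lemma}\label{lem:arctan}
For $0\le z\le1$, we have $\frac2\pi\arctan z\le1-\alpha+\alpha z^2-z^3/2$.
\end{lemma}
\begin{proof}
The mean of $1+x^2$ over $[z,1]$ is $(4+z+z^2)/3$. By Jensen's inequality,
\[
\frac12-\frac2\pi\arctan z=\frac2\pi\int_z^1\frac{dx}{1+x^2}\ge\frac{6(1-z)}{\pi(4+z+z^2)}.
\]
Also $\frac12-(1-\alpha+\alpha z^2-z^3/2)=(1-z)(7+7z-10z^2)/20$. So it suffices to show that
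\[
P(z)=(4+z+z^2)(7+7z-10z^2)=28+35z-26z^2-3z^3-10z^4
\]
is at most $120/\pi$. We have $P(\frac12)=38$, $P'(\frac12)=\frac74$, and $P''\le-52$ on $[0,1]$. Taylor's theorem gives $P(z)\le38+(\frac74)^2/104<38.1<120/\pi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
Let $D=\Pr(y(v)\ne y(v'))$, so that $1-2D=\E[y(v)y(v')]$. If $\ip{w,w'}\le0$, then Proposition~\ref{prop:moments} gives $1-2D\ge\mu\mu'+\ip{w,w'}=1-2d$. Thus $D\le d$, which implies both bounds. Otherwise $\sigma\sigma'>0$ and $r=\ip{w,w'}/(\sigma\sigma')$ is positive. If $r=1$, the two thresholds are applied to the same Gaussian, and again $D=|\mu-\mu'|/2\le d$.

So assume $0<r<1$. By swapping the vectors or negating both, we may also assume $\mu\ge|\mu'|$. Define $M,\Delta,m,h\ge0$ by
\[
\mu=M+\Delta=\Psi(m+h),\qquad \mu'=M-\Delta=\Psi(m-h),
\]
and put
\[
z=\sqrt{\frac{1-r}{1+r}}\in(0,1),\qquad \nu=1-M^2,\qquad R=z^4\nu-\Delta^2.
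\]

\medskip\noindent\textbf{Step 1: The SDP constraints.}
We have $2d=1-\mu\mu'-r\sigma\sigma'$ and $\sigma\sigma'\le(\sigma^2+\sigma'^2)/2=\nu-\Delta^2$. Hence $2d\ge(1-r)\nu+(1+r)\Delta^2$, that is,
\begin{equation}\label{eq:d}
d\ge\frac{z^2\nu+\Delta^2}{1+z^2}=z^2\nu-\frac R{1+z^2}.
\end{equation}
The hypothesis $\mu-\mu'\le2d$ says that $r\sigma\sigma'\le(1-\mu)(1+\mu')$. Squaring gives
\begin{equation}\label{eq:tri}
r^2\le\frac{(1-\mu)(1+\mu')}{(1+\mu)(1-\mu')}=\frac{(1-\Delta)^2-M^2}{(1+\Delta)^2-M^2}.
\end{equation}
Since $z^2+z^{-2}=2(1+r^2)/(1-r^2)$, this is equivalent to $M^2\le(1-\Delta/z^2)(1-\Delta z^2)$. In particular, \eqref{eq:tri} remains true when $M$ is decreased towards $0$ with $r$ and $\Delta$ fixed. As $0<1-\Delta z^2\le1$, it also implies $\Delta\le z^2\nu$, and so $R\ge0$.

Inequality \eqref{eq:tri} bounds $h$ as well. Let $L=\ln(1/r)$. Taking logarithms and using Lemma~\ref{lem:disc},
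\[
L\ge\artanh\mu-\artanh\mu'=\int_{m-h}^{m+h}\frac{2\varphi(x)}{1-\Psi(x)^2}\,dx\ge\sqrt{8/\pi}\;h.
\]
Moreover $(e^L-1)/L^2\ge\frac1L+\frac12+\frac L6\ge\frac12+\sqrt{2/3}>1.31$. Therefore
\begin{equation}\label{eq:h}
\frac{h^2}2\Big(\frac1{z^2}-1\Big)=\frac{h^2}{e^L-1}\le\frac{\pi}{8\cdot1.31}<0.3.
\end{equation}

\medskip\noindent\textbf{Step 2: Moving the biases.}
Keep $r$ fixed and regard $D=D(M,\Delta)$ as a function of the biases. Thus $1-2D=\E[\sgn(s-\xi)\sgn(t-\xi')]$, where $s=m+h$, $t=m-h$, and $\xi,\xi'$ are standard Gaussians of correlation $r$. Given $\xi=s$, the variable $\xi'$ is Gaussian with mean $rs$ and variance $1-r^2$. Since $d\mu/ds=2\varphi(s)$, we obtain the standard formula (cf.\ \cite[Section~2.2]{ABG16})
\[
\frac{\partial(1-2D)}{\partial\mu}=\E[\sgn(t-\xi')\mid\xi=s]=\Psi\Big(\frac{t-rs}{\sqrt{1-r^2}}\Big)=\Psi(mz-h/z).
\]
By symmetry, the derivative with respect to $\mu'$ is $\Psi(mz+h/z)$. Taking the difference and the sum,
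\begin{equation}\label{eq:deriv}
\frac{\partial D}{\partial\Delta}\Big|_{M=0}=\Psi(h/z),\qquad
-\frac{\partial D}{\partial M}=z\int_{-m}^m\varphi(zx+h/z)\,dx.
\end{equation}

At the origin the scheme is hyperplane rounding, so $D(0,0)=\frac1\pi\arccos r=\frac2\pi\arctan z$. On the segment from $(0,0)$ to $(0,\Delta)$, concavity of $\Psi$ gives $\partial D/\partial\Delta\le\Psi(h)/z=\Delta/z$.

At every point of the segment from $(0,\Delta)$ to $(M,\Delta)$, inequality \eqref{eq:tri} holds, and hence so does \eqref{eq:h}. Since $(zx+h/z)^2\le(x+h)^2+h^2(z^{-2}-1)$, on this segment
\[
-\frac{\partial D}{\partial M}\ge e^{-0.3}z\int_{-m}^m\varphi(x+h)\,dx=e^{-0.3}zM\ge\alpha^2zM.
\]
The last step is $e^{-0.15}\ge1-0.15=\alpha$. Integrating along the two segments yields
\begin{equation}\label{eq:D}
D\le\frac2\pi\arctan z+\frac{\Delta^2}{2z}-\frac{\alpha^2z}2M^2.
\end{equation}

\medskip\noindent\textbf{Step 3: The linear bound.}
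Apply Lemma~\ref{lem:arctan} to the first term of \eqref{eq:D}. In the last term use $\alpha^2z/2\ge\alpha z^2-z^3/2$, which is $z(\alpha-z)^2\ge0$. This gives
\[
D\le1-\alpha+\Big(\alpha z^2-\frac{z^3}2\Big)\nu+\frac{\Delta^2}{2z}=1-\alpha+\alpha z^2\nu-\frac R{2z}.
\]
Since $R\ge0$ and $\frac1{2z}\ge\frac\alpha{1+z^2}$, inequality \eqref{eq:d} shows that the right side is at most $1-\alpha+\alpha d$.

\medskip\noindent\textbf{Step 4: The square-root bound.}
Raising the second threshold from $t$ to $s$ changes the second sign with probability $\Delta$. Hence $D(M,\Delta)\le\Delta+D(\mu,0)$. On the line $\Delta=0$ we have $M=\Psi(m)$, and \eqref{eq:deriv} gives $-\partial D/\partial M\le\sqrt{2/\pi}\,zm$. Also $D(M,0)\to0$ as $M\to1$. Integrating and using Lemma~\ref{lem:disc},
\[
D(\mu,0)\le\int_s^\infty\sqrt{2/\pi}\,zx\cdot2\varphi(x)\,dx=\frac2\pi ze^{-s^2/2}\le\frac2\pi z\sqrt{1-\mu^2}\le\frac2\pi z\sqrt\nu.
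\]
Finally, $z^2\nu\le2d$ by \eqref{eq:d}, and $\Delta\le d$ by hypothesis. Therefore $D\le d+\frac2\pi\sqrt{2d}\le2\sqrt d$.
\end{proof}

\end{document}
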